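\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ini}{\rho^{\mathrm{ini}}}

\title[Hydrodynamic rates for the FEP]{Convergence rates in the hydrodynamic limit of the facilitated exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove quantitative hydrodynamic limits for the facilitated exclusion process (FEP), started from an arbitrary configuration and valid across the interfaces between active and frozen phases. In the symmetric case the empirical density approaches the solution of a Stefan problem at rate $N^{-1/2}$. In the asymmetric case it approaches the entropy solution of a nonconvex conservation law at rate $N^{-1/2}(\log N)^{3/4}$, for every bounded measurable profile. In both cases the exponent $1/2$ is optimal, even for deterministic initial data. In particular the asymmetric FEP does not in general converge at the Kardar--Parisi--Zhang rate $N^{-2/3}$. The proofs recast both processes as obstacle problems.
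\end{abstract}

\maketitle

\section{Introduction}

Free boundary problems appear as scaling limits of lattice gases in which mobile and blocked regions coexist. A basic example is the \emph{facilitated exclusion process} (FEP). A particle jumps to an empty neighboring site, at rate $p$ to the right and $q$ to the left, provided that its other neighbor is occupied. Regions of density below $\frac12$ freeze, and are then invaded by the active ones. Set
\[
\cH(r)=\tfrac{2r-1}{r}\mathbf 1_{\{r>1/2\}},\qquad \mathfrak H(r)=(1-r)\cH(r),\qquad \gamma=p-q .
\]
The macroscopic density solves
\begin{align}
\partial_t\rho&=\partial_u^2\cH(\rho)&&\text{in the symmetric case } p=q=1,\label{eq:sym}\\
\partial_t\rho+\gamma\,\partial_u\mathfrak H(\rho)&=0&&\text{in the asymmetric case } q=1-p<\tfrac12.\label{eq:asym}
\end{align}

Equation \eqref{eq:sym} was derived for supercritical profiles in \cite{BESS}, and in the presence of both phases by Blondel, Erignoux and Simon \cite{BES}. Erignoux, Simon and Zhao \cite{ESZ} gave a second proof through a zero-range process. They also derived \eqref{eq:asym}, for product initial laws whose profile is integrable, of bounded variation and bounded away from $1$. Later work treats boundaries \cite{DES,DX}, fluctuations \cite{EZ,BBS}, and transience and mixing times \cite{AC,EM,BEKL}. To our knowledge no rate of convergence is known for \eqref{eq:sym} or \eqref{eq:asym} when both phases are present. Rates are available for nondegenerate symmetric models, see \cite{MMM} and the references there. Here the solutions are discontinuous and the frozen phase has no local equilibrium.

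This paper has three aims.
\begin{enumerate}
\item We prove the rate $N^{-1/2}$ for the symmetric FEP, uniformly over initial configurations.
\item We remove all the above assumptions on the initial law and profile in the asymmetric case, and prove the rate $N^{-1/2}(\log N)^{3/4}$.
\item We show that the exponent $\frac12$ cannot be improved in either case, even when the initial state carries no randomness.
\end{enumerate}
The symmetric result is thus sharp. In the asymmetric case a factor $(\log N)^{3/4}$ separates the two bounds, and we do not know whether it can be removed.

Several tools come from earlier work. We use the height function of Ayre and Chleboun \cite{AC}, whose increments form the exclusion process with traps of Erignoux and Massouli\'e \cite{EM}. Integrating a Stefan problem in time to get an obstacle problem goes back to Duvaut \cite{Duv}; for internal DLA, see \cite{GQ,LP}. Our asymmetric argument is an approximate version, with an obstacle, of Sepp\"al\"ainen's variational coupling \cite{Sep}. The exponents $\frac34$ and $\frac12$ that govern it were found by Basu, Ganguly and Hammond \cite{BGH} for area-constrained last passage percolation. The sources of our estimates on the asymmetric simple exclusion process (ASEP) are given in Section \ref{sec:asep}.

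\subsection{Outline of the paper}
Section \ref{sec:results} states the results. Sections \ref{sec:sym} and \ref{sec:asym} prove the upper bounds in the symmetric and asymmetric cases. The latter relies on two estimates for ASEP, proved independently in Section \ref{sec:asep}. Section \ref{sec:opt} proves the lower bounds.

\subsection{General notations}
Throughout, $N\ge3$ is the scaling parameter, $L=\log N$ and $\T=\R/\Z$. Constants $c,C$ may change from line to line, and never depend on $N$ or on the initial data. For $f$ bounded on $\R$, or on $\T$ and extended periodically, let
\[
[f]_A=\sup_{-A\le a<b\le A}\Big|\int_a^bf\Big|,\qquad
\|f\|_*=\sup\Big\{\int_\T f\varphi:\ \|\varphi\|_\infty+\|\varphi'\|_\infty+\|\varphi''\|_\infty\le1\Big\}.
\]
A bound holds \emph{with high probability} (w.h.p.) if, for every $\beta>0$, its constants can be chosen so that it fails with probability at most $CN^{-\beta}$. Polynomially many such bounds, with uniform constants, hold simultaneously w.h.p.

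\section{Main results}\label{sec:results}

\subsection{Hydrodynamic limit for the facilitated exclusion process}
The FEP $\eta(t)$ exchanges $\eta_x,\eta_{x+1}\in\{0,1\}$ at rate
\[
p\,\eta_{x-1}\eta_x(1-\eta_{x+1})+q\,(1-\eta_x)\eta_{x+1}\eta_{x+2}.
\]
As in \cite{ESZ}, we consider two settings.
\begin{enumerate}
\item[(I)] \emph{Symmetric case.} The lattice is $\Z/N\Z$, $p=q=1$, and $\rho^N_t(u)=\eta_{\lceil Nu\rceil}(N^2t)$ for $u\in\T$. We write $\rho$ for the weak solution of \eqref{eq:sym} with $\rho_0=\ini$.
\item[(II)] \emph{Asymmetric case.} The lattice is $\Z$, $q=1-p\in[0,\frac12)$, and $\rho^N_t(u)=\eta_{\lceil Nu\rceil}(Nt)$ for $u\in\R$. We write $\rho$ for the Kruzhkov entropy solution of \eqref{eq:asym} with $\rho_0=\ini$.
\end{enumerate}
Both solutions exist and are unique for every measurable $\ini$ with values in $[0,1]$. We take their weakly time-continuous versions. The following known result will serve only to identify the limits.

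\begin{theoremA}[{\cite[Theorem 2.4]{BES}, \cite[Theorem 1]{ESZ}}]
Let the $\eta_x(0)$ be independent with means $\ini(x/N)$. In case \emph{(I)} let $\ini$ be Riemann integrable. In case \emph{(II)} let it be integrable, of bounded variation and bounded away from $1$. Then $\int\varphi\rho^N_t\to\int\varphi\rho_t$ in probability, for every $t>0$ and every smooth compactly supported $\varphi$.
\end{theoremA}

\begin{theorem}[Quantitative hydrodynamic limit]\label{thm:main}
Let $\eta(0)$ be any configuration, $\ini$ any measurable profile with values in $[0,1]$, and $T>0$.
\begin{enumerate}
\item[\emph{(I)}] In the symmetric case there is a universal constant $C$ such that
\[
\E\sup_{t\le T}\|\rho^N_t-\rho_t\|_*\le C(1+\sqrt T)\Big(N^{-1/2}+[\rho_0^N-\ini]_1\Big).
\]
\item[\emph{(II)}] In the asymmetric case, for all $A,\beta>0$ there is $C=C(p,A,T,\beta)$ such that, with probability at least $1-CN^{-\beta}$,
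\[
\sup_{t\le T}\,[\rho^N_t-\rho_t]_A\le C\,\frac{(\log N)^{3/4}}{\sqrt N}+2\,[\rho^N_0-\ini]_{A+9T}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Random initial data are covered by conditioning. If $\rho_0^N\to\ini$ weakly in probability, then $[\rho^N_0-\ini]_A\to0$ in probability, because the primitives are $1$-Lipschitz. So the hydrodynamic limit holds, uniformly on bounded time intervals, with no further assumption. In case (II) this includes all step profiles and profiles reaching the value $1$. For product laws with a profile of bounded variation, Doob's inequality gives $\E[\rho^N_0-\ini]_A\le C(A,\ini)N^{-1/2}$.
\end{remark}

\subsection{Optimality of the exponent}
For product laws, the central limit theorem already produces an error of order $N^{-1/2}$ at time $0$. For deterministic data one could hope for more, in particular for the rate $N^{-2/3}$ that holds, up to a logarithm, for ASEP started from a step (Proposition \ref{prop:asep} below). This hope fails.

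\begin{theorem}[Lower bounds]\label{thm:opt}
In each of the cases \emph{(I)} and \emph{(II)} there are $c>0$ and, for every large $N$, a deterministic initial configuration such that, with $\ini=\rho_0^N$,
\[
\text{\emph{(I)}}\quad\E\sup_{t\le1}\|\rho^N_t-\rho_t\|_*\ge cN^{-1/2},\qquad\qquad
\text{\emph{(II)}}\quad\E\sup_{t\le1}\,[\rho^N_t-\rho_t]_2\ge cN^{-1/2}.
\]
\end{theorem}

\subsection{Strategy of the proof}
In the symmetric case, the occupation times of the process with traps solve an obstacle problem exactly, with a random forcing. This problem is stable under the noise, so we can compare the FEP with a finer copy of itself.

In the asymmetric case, the height is close to a maximum over paths that must stay below the initial height. Such a path can be pulled taut into a convex curve, and then replaced by about $N^{1/4}$ chords of length $N^{3/4}$. Each chord carries a fluctuation of order $(N^{3/4})^{1/3}$, and these add up to $N^{1/2}$. Along a curved obstacle the errors have a bias of the same sign, which gives Theorem \ref{thm:opt}(II).

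\section{The symmetric case}\label{sec:sym}

\subsection{Microscopic mapping}
Let $\dots<Y_k(t)<Y_{k+1}(t)<\cdots$ be the positions of the particles, after lifting periodic configurations to $\Z$. Put
\[
H_k=2k-Y_k,\qquad \xi_k=H_k-H_{k-1}\le1,\qquad \sigma_k=\xi_k^+\in\{0,1\}.
\]
For any $p,q$, the FEP dynamics reads
\begin{equation}\label{eq:rates}
H_k\to H_k-1\ \text{ at rate } p\,\sigma_k(1-\sigma_{k+1}),\qquad H_k\to H_k+1\ \text{ at rate } q\,\sigma_{k+1}(1-\sigma_k).
\end{equation}
Thus $\sigma$ is an exclusion process whose particles are absorbed by the \emph{traps} $\{k:\xi_k<0\}$. Since $\xi_k$ can decrease only from $1$ to $0$,
\begin{equation}\label{eq:trap}
\xi_k(t)<0\quad\Longrightarrow\quad\sigma_k=0\ \text{ on }[0,t].
\end{equation}

For the rest of this section $p=q=1$, and there are $K\ge1$ particles on the ring; the case $K=0$ is trivial. Then
\[
H_k(t)=H_k(0)+\int_0^t(\sigma_{k+1}-\sigma_k)\,ds+M_k(t),\qquad k\in\Z/K\Z .
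\]
The martingales $M_k$ have jumps $\pm1$, never jump together, and jump at rate $(\sigma_k-\sigma_{k+1})^2\le1$. Define
\[
y_t(a)=N^{-1}Y_{\lfloor Na\rfloor}(N^2t),\qquad m_t(a)=N^{-1}M_{\lfloor Na\rfloor}(N^2t),
\]
and let $w_t$ be the piecewise linear function with $w_t(k/N)=\int_0^t\sigma_k(N^2s)\,ds$. Let $\mu=K/N\le1$. Then $m_t,w_t$ are functions on the circle $S=\R/\mu\Z$, while $y_t$ is nondecreasing with $y_t(a+\mu)=y_t(a)+1$. Moreover
\begin{equation}\label{eq:ywm}
y_t=y_0-\partial_aw_t-m_t .
\end{equation}

\begin{lemma}[Obstacle problem]\label{lem:obst}
In the sense of distributions,
\[
\partial_tw-\partial_a^2w=2+r_t+\partial_a(m_t-y_0+e_t),
\]
where $|e_t|\le2/N$ and $r_t$ is a nonnegative measure carried by $\{w_t=0\}$.
\end{lemma}

\begin{proof}
Let $\Lambda_k$ be the hat function at $k/N$, so that $\sum\Lambda_k=1$ and $\partial_tw=\sum\sigma_k\Lambda_k$. Let $r_t=N^{-1}\sum\xi_k^-\delta_{k/N}$, which is carried by $\{w_t=0\}$ by \eqref{eq:trap}. We have $\partial_ay_t=N^{-1}\sum(2-\sigma_k)\delta_{k/N}+r_t$. Differentiating \eqref{eq:ywm} gives the equation, with
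\[
\partial_ae_t=\sum_k(\sigma_k-2)(\Lambda_k-N^{-1}\delta_{k/N}).
\]
Each $\Lambda_k-N^{-1}\delta_{k/N}$ is the derivative of a function bounded by $1/(2N)$ and supported within distance $1/N$ of $k/N$.
\end{proof}

Let $P_s$ be the heat semigroup on $S$, with kernel $\pi_s$. We measure the noise by
\[
\Theta=\int_0^\infty\sup_{t\le T}\|\partial_aP_sm_t\|_\infty\,ds+\sup_{t\le T}\Big|\int_Sm_t\Big|.
\]

\begin{lemma}[Size of the noise]\label{lem:noise}
$\E\Theta\le C(1+\sqrt T)N^{-1/2}$.
\end{lemma}

\begin{proof}
For $\psi\in L^2(S)$, the martingale $\int\psi m_t$ has predictable quadratic variation at most $t\|\psi\|_2^2/N$ and jumps at most $N^{-3/2}\|\psi\|_2$. The Burkholder--Rosenthal inequality gives
\begin{equation}\label{eq:BDG}
\E\sup_{t\le T}\Big|\int\psi m_t\Big|^4\le C(1+T)^2N^{-2}\|\psi\|_2^4 .
\end{equation}
The choice $\psi=1$ bounds the second term of $\Theta$. For the first, use $\|\partial_aP_{2s}m\|_\infty\le\|\pi_s\|_{4/3}\|\partial_aP_sm\|_4$ together with
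\[
\|\pi_s\|_{4/3}\le C(s^{-1/8}+\mu^{-1/4}),\qquad\|\partial_a\pi_s\|_2\le Cs^{-3/4}e^{-s}.
\]
Applying \eqref{eq:BDG} to the translates of $\partial_a\pi_s$ and integrating over $S$, we obtain
\[
\E\sup_{t\le T}\|\partial_aP_{2s}m_t\|_\infty\le C(1+\sqrt T)N^{-1/2}(1+s^{-1/8})s^{-3/4}e^{-s},
\]
which is integrable in $s$.
\end{proof}

\subsection{Comparison of two scales}
Fix an integer $j\ge1$. Consider a second, independent FEP on $\Z/jN\Z$, started from $\eta'_x=\eta_{\lceil x/j\rceil}(0)$, and mark its quantities with a prime. It has the same $\mu$, and we can label its particles so that $|y_0-y_0'|\le1/N$.

\begin{proposition}\label{prop:two}
Almost surely,
$\sup_{t\le T}\|\rho^N_t-\rho_t^{jN}\|_*\le C\big(\Theta+\Theta'+(1+\sqrt T)/N\big)$.
\end{proposition}

\begin{proof}
Let $f=m-m'-(y_0-y_0')+e-e'$ and $V_t=\int_0^t\partial_aP_{t-s}f_s\,ds$. Since $\|\partial_a\pi_s\|_1\le Cs^{-1/2}$, on $[0,T]\times S$ we have
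\[
|V|\le b:=\Theta+\Theta'+C\sqrt T/N .
\]
The function $z=w-w'-V$ belongs to $L^2(0,T;H^1)$, has time derivative in $L^2(0,T;H^{-1})$, and vanishes at time $0$. By Lemma \ref{lem:obst}, $\partial_tz-\partial_a^2z=r-r'$. On the support of $r_t$ we have $w_t=0$, hence $z_t\le b$. Testing against $(z-b)^+$ therefore gives $\frac{d}{dt}\|(z-b)^+\|_2^2\le0$, so $z\le b$. By symmetry $z\ge-b$, and thus $|w-w'|\le2b$.

Let $\varphi$ be as in the definition of $\|\cdot\|_*$. Up to $O(1/N)$, the integral $\int\varphi(\rho_t^N-\rho_t^{jN})$ equals
\[
\int_S\big(\varphi(y_t)-\varphi(y'_t)\big)=\int_S(y_t-y_t')B,\qquad B=\int_0^1\varphi'\big(sy_t+(1-s)y_t'\big)\,ds .
\]
The function $sy_t+(1-s)y'_t$ is nondecreasing and grows by $1$ over a period. Hence $B$ is bounded by $1$ and has total variation at most $1$ on $S$. Now insert \eqref{eq:ywm} and the identity
\[
m_t=\frac1\mu\int_Sm_t-\partial_a\int_0^\infty\partial_aP_sm_t\,ds,
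\]
for both systems. An integration by parts bounds the integral by $1/N+2b+\Theta+\Theta'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in the symmetric case}
Let $\bar\rho$ be the weak solution started from the step function $\rho_0^N$. The product law at scale $jN$ with this profile is the point mass at $\eta'$. Theorem A therefore applies to $\rho^{jN}$ as $j\to\infty$, with limit $\bar\rho$. Pass to the limit in Proposition \ref{prop:two} for finitely many smooth $\varphi$ and times $t$, then exhaust a countable dense family. By Lemma \ref{lem:noise},
\[
\E\sup_{t\le T}\|\rho^N_t-\bar\rho_t\|_*\le C(1+\sqrt T)N^{-1/2}.
\]

It remains to compare $\bar\rho$ with $\rho$. Let $f=\bar\rho-\rho$, let $\bar f$ be its conserved mean, and let $G_t$ be the mean-zero primitive of $f_t-\bar f$. Then $\partial_tG=\partial_uJ$ with $J=\cH(\bar\rho)-\cH(\rho)$. As $\cH$ is nondecreasing and $4$-Lipschitz, $fJ\ge J^2/4$, so
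\[
\tfrac12\tfrac{d}{dt}\|G\|_2^2=-\int(f-\bar f)J\le-\tfrac14\|J\|_2^2+|\bar f|\,\|J\|_2\le\bar f^{\,2}.
\]
Hence $\|f_t\|_*\le|\bar f|+\|G_t\|_2\le C(1+\sqrt T)[f_0]_1$. \qed

\section{The asymmetric case}\label{sec:asym}

From now on $p+q=1$ and $\gamma\in(0,1]$. Constants may depend on $p,A,T,\beta$. All sites and times at which events are considered are $O(N)$.

\subsection{Microscopic mapping}
The FEP has bounded rates of finite range. Filling all sites outside $[-CN,CN]$, with $C$ large, thus affects the window of interest with probability at most $e^{-cN}$. So we may assume that there are infinitely many particles on both sides. Label them so that $Y_0(0)\le0<Y_1(0)$.

Let $\cN(t,x)=\max\{k:Y_k(t)\le x\}$ for $x\in\Z$, and interpolate linearly in $x$. Then $(\partial_x\cN)(Nt,Nu)=\rho^N_t(u)$, and for integers $k,h$,
\begin{equation}\label{eq:hypo}
h\le H_k(t)\iff k\le\cN(t,2k-h).
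\end{equation}

A \emph{height function} is a map $\Z\to\Z$ with increments at most $1$. We run all height functions with the same Poisson clocks, two at each site, of rates $p$ and $q$. When they ring, $H_k$ is replaced respectively by
\[
(H_k-1)\vee\big(H_k\wedge(H_{k-1}\vee(H_{k+1}-1))\big),\qquad (H_k+1)\wedge\big(H_k\vee((H_{k-1}+1)\wedge H_{k+1})\big).
\]
This realizes \eqref{eq:rates}. For increments in $\{0,1\}$ it is the basic coupling of ASEP. Let $W_y(k)=\min(k-y,0)$ be the \emph{wedge} at $y$. We use three properties.
\begin{itemize}
\item[(M)] The updates are monotone and commute with the addition of constants. So an inequality $H\le H'+b$ is preserved in time.
\item[(F)] Let $R\ge3(t-s)$ be an integer. Outside an event of probability $2e^{-R/3}$ that depends only on the clocks, $H(s)\le H'(s)+b$ on $[x-R,x+R]$ implies $H_x(t)\le H'_x(t)+b$. Indeed, each end of the interval of dependence moves as a Poisson process of rate $1$.
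\item[(T)] If $h\le H_k(t)$, and $h\le H_j(0)$ for $k<j\le k+R$, then $H(t)\ge h+W_k$ on $(-\infty,k+R]$. Indeed, by \eqref{eq:trap}, $H_j$ has never decreased if $\xi_j(t)<0$. Hence $H_j(t)\ge H_{j-1}(t)\wedge H_j(0)$.
\end{itemize}

Let $D(s,y;t,x)$ be the height at $(t,x)$ of the process started from $W_y$ at time $s$. It has increments in $\{0,1\}$ and is at most $W_y(x)$. By (M),
\begin{equation}\label{eq:super}
D(s,y;t,x)+D(t,x;t',x')\le D(s,y;t',x').
\end{equation}
Its limit shape is the concave function, homogeneous of degree one in $(t,z)$,
\[
g_t(z)=\min_{0\le\theta\le1}\big\{\theta z-\gamma t\,\theta(1-\theta)\big\}.
\]
For $|z|\ge\gamma t$ it equals $\min(z,0)$. For $|z|\le\gamma t$ the minimizer is $\theta=g_t'(z)=\frac12(1-\frac z{\gamma t})$, and
\begin{equation}\label{eq:g}
g_t(z)=-\gamma t\theta^2,\qquad\theta'z-\gamma t\,\theta'(1-\theta')=g_t(z)+\gamma t(\theta'-\theta)^2 .
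\end{equation}
The next result is proved in Section \ref{sec:asep}.

\begin{proposition}[Estimates for ASEP]\label{prop:asep}
Let $0\le s<t\le CN$.
\begin{enumerate}
\item[(i)] Let $H(s)$ be any height function independent of the clocks after time $s$, and let $R$ be an integer with $3(t-s)\vee L^{3/2}\le R\le CN$. For each $x$, w.h.p.,
\[
H_x(t)\le\max_{|y-x|\le R}\big\{H_y(s)+D(s,y;t,x)\big\}+CL^{3/2}.
\]
\item[(ii)] For each $y$, w.h.p., for all $x$,
\[
|D(s,y;t,x)-g_{t-s}(x-y)|\le CL\big((t-s)^{1/3}+L^{1/2}\big).
\]
\end{enumerate}
\end{proposition}

The initial height acts as an obstacle. We show this with G\"artner's exponential transform \cite{Gar}.

\begin{lemma}\label{lem:cap}
For each $k$ and $t\le CN$, w.h.p., $H_k(t)\le H_k(0)+CL$.
\end{lemma}

\begin{proof}
This is clear if $q=0$. Otherwise let $\lambda=p/q$ and $z_j=\lambda^{H_j-j}$, which is nonincreasing in $j$. By \eqref{eq:rates}, the drift of $z_j$ is
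\[
\gamma z_j(\sigma_{j+1}-\sigma_j)=\gamma(z_{j+1}\sigma_{j+1}-z_j\sigma_j).
\]
So $\Phi=z_k+\dots+z_{k+R}$ has drift at most $z_{k+R}\le\Phi/(R+1)$. With $R=\lceil t\rceil$ we get $\E z_k(t)\le\E\Phi(t)\le e(R+1)z_k(0)$. Markov's inequality concludes.
\end{proof}

\subsection{Macroscopic variational formula}
Given a nondecreasing $1$-Lipschitz function $U_0$, define on the plane
\[
e(k,h)=k-U_0(2k-h),\qquad\Omega_b=\{e\le b\}.
\]
The function $e$ is $1$-Lipschitz in each variable. It does not increase along the directions $(0,-1)$ and $(-1,-1)$. Set
\begin{equation}\label{eq:var}
\cE(t,k,h)=\inf_\kappa\max_{0\le s\le t}e\Big(\kappa(s),\,h-\int_s^tg_1(\dot\kappa)\Big),\qquad U(t,x)=-\cE(t,0,-x),
\end{equation}
where $\kappa$ ranges over $3$-Lipschitz functions on $[0,t]$ with $\kappa(t)=k$. The argument of $e$ is called the \emph{planar path} of $\kappa$. The following properties are immediate.
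\begin{itemize}
\item $\cE(t,k,h)=k-U(t,2k-h)$, because $e(k+b,h+2b)=e(k,h)+b$.
\item $U(0,\cdot)=U_0$, and $U(t,\cdot)$ is nondecreasing and $1$-Lipschitz.
\item $0\le U(t,x)-U(t+s,x)\le s$. To see this, truncate $\kappa$, or prolong it to the past by a constant.
\item If $U_0$ changes by at most $b$ on $[x-9t,x+9t]$, then $U(t,x)$ changes by at most $b$.
\item The datum $N^{-1}U_0(N\cdot)$ produces $N^{-1}U(N\cdot,N\cdot)$.
\end{itemize}

We fix the scales
\[
\delta=\lceil\sqrt N L^{3/4}\rceil,\qquad\ell=\sqrt{N\delta},\qquad\varepsilon=\ell\delta/N .
\]
They satisfy
\begin{equation}\label{eq:scales}
(N/\delta)L^{3/2}\asymp\delta,\qquad L\ell^{1/3}\asymp(\ell/\delta)L^{3/2}\asymp\varepsilon,\qquad\ell\varepsilon=\delta^2 .
\end{equation}

\begin{lemma}[Few chords suffice]\label{lem:chords}
Let $P_0,\dots,P_m\in\Omega_b$ with $m\le CN/\delta$. Assume that each increment $(z,d)=P_{i+1}-P_i$ satisfies $d\le\min(z,0)$ and $|z|+|d|\le C\delta$. Then there are indices $0=j_0<\dots<j_n=m$, with $n\le CN/\ell$, such that all segments $[P_{j_r},P_{j_{r+1}}]$ lie in $\Omega_{b+C\delta}$.
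\end{lemma}

\begin{proof}
Use $k-h$ as abscissa and $-h$ as ordinate. Both coordinates are nondecreasing along the sequence, and $e$ does not increase when the ordinate increases. The polygonal line through the $P_i$ lies in $\Omega_{b+C\delta}$. Hence so does the upper boundary $\Gamma$ of their convex hull, from $P_0$ to $P_m$, which may begin with a vertical edge. The vertices of $\Gamma$ are points $P_i$ with increasing indices. Its length is $O(N)$ and it turns by at most $\pi/2$.

Label each vertex but the last by two integers: the integer parts of (arc length from $P_0$)$/\ell$ and of $(N/\ell)\times$(angle of the outgoing edge). Both are monotone along $\Gamma$, so these vertices form $O(N/\ell)$ blocks of constant label. Keep $P_m$ and the first and last vertex of each block. Each resulting chord is an edge of $\Gamma$, or spans an arc of length at most $\ell$ that turns by at most $\ell/N$. In both cases it stays within $C\ell^2/N=C\delta$ of $\Gamma$.
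\end{proof}

\subsection{Comparison with the particle system}
Take $U_0=\cN(0,\cdot)$. Then $e(k,H_k(0))=0$. So for integer $k$, the inequality $h\le H_k(0)$ implies $e(k,h)\le0$, and $e(k,h)<0$ implies $h\le H_k(0)$.

\begin{proposition}\label{prop:close}
W.h.p., $|\cN(t,x)-U(t,x)|\le C\delta$ for all $t\le TN$ and $|x|\le AN$.
\end{proposition}

Call the multiples of $\delta$ \emph{grid times}. We work on the event, of high probability, where the following hold at all grid times and sites of order $N$:
\begin{itemize}
\item Lemma \ref{lem:cap} and Proposition \ref{prop:asep}(ii);
\item (F) and Proposition \ref{prop:asep}(i), with $R=3\delta$, over each time step of length $\delta$, for $H$ and for all wedges started at grid times.
\end{itemize}
The lower bound on $H$ rests on the next lemma.

\begin{lemma}[Transport along a chord]\label{lem:straight}
There is $C_1$ with the following property. Let $s<s'$ be grid times with $\tau=s'-s\le\ell$. Let $k$ and $k'=k+z$ be integers with $|z|\le3\tau$, and let $h\le H_k(s)$. If the segment from $(k,h)$ to $(k',h+g_\tau(z))$ lies in $\Omega_{-C_1\delta}$, then
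\[
H_{k'}(s')\ge h+g_\tau(z)-C_1\varepsilon .
\]
\end{lemma}

\begin{proof}
We may assume $|z|\le\gamma\tau$. Indeed, otherwise the segment has slope $0$ or $1$, and by (T) we can slide $(k,h)$ along it, keeping $h\le H_k(s)$, until $|z|=\lfloor\gamma\tau\rfloor$. This changes the remaining segment by $O(1)$.

Let $s=t_0<\dots<t_m=s'$ be the grid times in $[s,s']$, and let $X_y(t)=D(s,k;t,y)$. Apply Proposition \ref{prop:asep}(i) to $X$, backward from $y_m=k'$. We find sites $y_i$ with $|y_{i+1}-y_i|\le3\delta$ and
\[
X_{y_{i+1}}(t_{i+1})\le X_{y_i}(t_i)+D_i+CL^{3/2},\qquad D_i=D(t_i,y_i;t_{i+1},y_{i+1}).
\]
By Proposition \ref{prop:asep}(ii), \eqref{eq:super} and \eqref{eq:scales}, for every $j$,
\begin{equation}\label{eq:geo}
g_\tau(z)-C\varepsilon\le X_{y_j}(t_j)+\sum_{i\ge j}D_i\le g_{t_j-s}(y_j-k)+g_{s'-t_j}(k'-y_j)+C\varepsilon .
\end{equation}
Write $y_j=k+(t_j-s)z/\tau+d$. The sum of the two $g$ terms is at most $g_\tau(z)-\frac14\min(|d|,d^2/\tau)$. To see this, bound one term by its tangent line, of slope $\theta=g'_\tau(z)$. For the other, choose the term whose argument is displaced to the right if $\theta\ge\frac12$, and to the left otherwise. After a displacement $v$, its slope differs from $\theta$ by at least $\min(\frac12,\frac v{2\tau})$.

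It follows that $|d|\le C\sqrt{\ell\varepsilon}+C\varepsilon\le C\delta$. Put $h_j=h+W_k(y_0)+\sum_{i<j}D_i$. By \eqref{eq:super} and Proposition \ref{prop:asep}(ii),
\[
h_j\le h+X_{y_j}(t_j)\le h+(t_j-s)g_\tau(z)/\tau+C\delta .
\]
So $(y_j,h_j)$ lies below a point at distance $O(\delta)$ from the segment. If $C_1$ is large, then $e(y,h_j)<0$ whenever $|y-y_j|\le6\delta$, and $e(y,h)<0$ for $y$ between $k$ and $y_0$.

We now check by induction that $H_{y_j}(t_j)\ge h_j$. For $j=0$ this is (T). If it holds for $j$, then (T) gives $H(t_j)\ge h_j+W_{y_j}$ on $(-\infty,y_j+6\delta]$, and (F) gives $H_{y_{j+1}}(t_{j+1})\ge h_j+D_j$. Finally, $h_m\ge h+g_\tau(z)-C\varepsilon$ by \eqref{eq:geo} with $j=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:close}]
Between two grid times, $U$ and, w.h.p., $\cN$ vary by $O(\delta)$ at each site. So let $t=m\delta$, $m\ge1$, and $t_i=i\delta$. By \eqref{eq:hypo} and $\cE=k-U(t,2k-h)$, it suffices to prove, for integers $k,h=O(N)$, that
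\[
\text{(a)}\ \ h\le H_k(t)\ \Rightarrow\ \cE(t,k,h)\le C\delta,\qquad\text{(b)}\ \ \cE(t,k,h)<-C_2\delta\ \Rightarrow\ h\le H_k(t).
\]

\emph{Proof of} (a). Apply Proposition \ref{prop:asep}(i) to $H$, backward from $k_m=k$. We find sites $k_i$ with $|k_{i+1}-k_i|\le3\delta$ and
\[
H_{k_{i+1}}(t_{i+1})\le H_{k_i}(t_i)+D_i+CL^{3/2},\qquad D_i=D(t_i,k_i;t_{i+1},k_{i+1}).
\]
Let $h_j=h-\sum_{i\ge j}D_i$. Lemma \ref{lem:cap} and \eqref{eq:scales} give $h_j\le H_{k_j}(0)+C\delta$, so $P_j=(k_j,h_j)\in\Omega_{C\delta}$. The increments satisfy the assumptions of Lemma \ref{lem:chords}, which provides indices $j_r$. With $\tau_r=t_{j_{r+1}}-t_{j_r}\ge\delta$, by \eqref{eq:super} and Proposition \ref{prop:asep}(ii),
\[
h_{j_{r+1}}-h_{j_r}\le g_{\tau_r}(k_{j_{r+1}}-k_{j_r})+CL\tau_r^{1/3}.
\]
By H\"older's inequality and \eqref{eq:scales}, the errors sum to at most $CLn^{2/3}N^{1/3}\le C\delta$. Let $\kappa$ interpolate linearly between the points $(t_{j_r},k_{j_r})$. Its planar path is at most $C\delta$ above the chords, so it lies in $\Omega_{C\delta}$.

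\emph{Proof of} (b). Take $\kappa$ whose planar path lies in $\Omega_{-C_2\delta}$. Sample this path at the grid times and apply Lemma \ref{lem:chords}. Replace $\kappa$ by its linear interpolation between the selected times. By concavity of $g_1$, the new planar path lies below the chords. Insert $O(N/\ell)$ further grid times, so that each piece lasts at most $\ell$, and round the values of $\kappa$ at all these times down to integers. This moves the planar path by $O(N/\ell)\le C\delta$.

We obtain $n'\le CN/\ell$ pieces, with vertices $(k_r,h_r)$ at grid times $s_r$, ending at $(k,h)$. They lie in $\Omega_{(C-C_2)\delta}$, and
\[
h_{r+1}-h_r=g_{s_{r+1}-s_r}(k_{r+1}-k_r).
\]
Since $n'C_1\varepsilon\le CC_1\delta$, we can choose $C_2$ so that the polygon, raised by $n'C_1\varepsilon$, lies in $\Omega_{-C_1\delta}$. Then the inequality
\[
H_{k_r}(s_r)\ge h_r+(n'-r)C_1\varepsilon
\]
holds for $r=0$, and Lemma \ref{lem:straight} carries it from $r$ to $r+1$. For $r=n'$ it is (b).
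\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in the asymmetric case}
Let $U$ now be given by \eqref{eq:var} with $U_0(u)=\int_0^u\ini$. By Proposition \ref{prop:close} and the scaling and stability properties of $U$, w.h.p.,
\begin{equation}\label{eq:final}
\sup_{t\le T}\,[\rho^N_t-\partial_uU(t,\cdot)]_A\le C\delta/N+2[\rho^N_0-\ini]_{A+9T}.
\end{equation}
It remains to prove that
\begin{equation}\label{eq:ident}
\partial_uU(t,\cdot)=\rho_t .
\end{equation}
If $\ini$ is smooth, compactly supported and smaller than $1$, start the FEP from the associated product law. Then \eqref{eq:final} and Theorem A give \eqref{eq:ident}. A general $\ini$ is an $L^1_{\rm loc}$ limit of such profiles. Along the approximation $U$ converges locally uniformly, by its stability property. The entropy solutions converge in $L^1_{\rm loc}$, by Kruzhkov's local $L^1$ estimate for Lipschitz fluxes \cite{HR}. So \eqref{eq:ident} holds in general. \qed

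\section{Proof of Proposition \ref{prop:asep}: the estimates for ASEP}\label{sec:asep}

\subsection{Approximate envelope property}
We prove (i) by comparing the order of second class particles with a blocking measure. This idea is due to Bal\'azs and Sepp\"al\"ainen \cite{BS}; see \cite{ACH} for related uses.

Let $I_0=[x-R,x+R]$ and $G=\max_{y\in I_0}(H_y(s)+W_y)$. Then $G$ has increments in $\{0,1\}$, and $G\ge H(s)$ on $I_0$. By (F), $H_x(t)\le G_x(t)$ w.h.p. Each $G_y+W_y$ is below some $H_{y'}(s)+W_{y'}$ with $y'\in I_0$. It is therefore enough to prove (i) for $G$.

For $I=[a,b]\subset I_0$ let $G^I=\max_{y\in I}(G_y+W_y)$. This function equals $G$ on $I$, has slope $1$ to the left of $I$, and is constant to its right. If $b-a\le1$, it is one of the wedges $G_y+W_y$. We claim that for $a<c<b$, w.h.p.,
\begin{equation}\label{eq:merge}
G^{[a,b]}_x(t)\le\max\big(G^{[a,c]}_x(t),G^{[c,b]}_x(t)\big)+C\sqrt L .
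\end{equation}
Bisecting $I_0$ repeatedly takes $O(L)$ generations and $O(N)$ intervals, so \eqref{eq:merge} implies (i).

The particle configurations of $G^{[a,c]}$, $G^{[a,b]}$, $G^{[c,b]}$ are increasing in this order, and remain so. Give class $2$ to the particles of the second that are absent from the first. Give class $3$ to those of the third that are absent from the second. Read from left to right, these finitely many particles form a word, which is initially $3\cdots32\cdots2$.

The difference $G^{[a,b]}_x-G^{[a,c]}_x$ counts the class $2$ particles at sites $\le x$. The difference $G^{[a,b]}_x-G^{[c,b]}_x$ counts the class $3$ particles at sites $>x$. If both are at least $r$, the word has at least $r^2$ \emph{inversions}, that is, pairs with a $2$ to the left of a $3$.

Condition on the trajectories of $G^{[a,c]}$ and $G^{[c,b]}$. These do not depend on the clocks between two adjacent particles of the word. Whenever two consecutive letters occupy adjacent sites, $23$ turns into $32$ at rate $p$, and $32$ into $23$ at rate $q$. The weight $(q/p)^{\#\text{inversions}}$ is reversible for each such exchange, and the initial word has weight $1$. So at time $t$ the probability of each word is at most its weight. The number of words with $j$ inversions is at most the number of partitions of $j$, which is at most $e^{C\sqrt j}$. The probability of $r^2$ or more inversions is thus at most $Ce^{-cr^2}$, and \eqref{eq:merge} follows.

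\subsection{An exponential moment}
The next bound is the ASEP form of an identity of Rains \cite{Rai} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, which Landon and Sosoe \cite{LS} extended to the stochastic six vertex model and used for ASEP. We include a direct proof. Let $\theta(a)=e^a/(1+e^a)$.

\begin{lemma}\label{lem:ejs}
Let $G_0(0)=0$, and let the increments $\xi_k$ of $G(0)$ be independent Bernoulli variables, of mean $\theta_-=\theta(a_-)$ for $k\le0$ and $\theta_+=\theta(a_+)$ for $k\ge1$. Then
\[
\E e^{(a_--a_+)G_x(t)}\le\exp\int_{a_+}^{a_-}\Big(\theta(a)x-\gamma t\,\theta(a)(1-\theta(a))\Big)da .
\]
\end{lemma}

\begin{proof}
Consider first the process on $[-R,R]$, with $R>|x|$. Its end heights move according to \eqref{eq:rates}, with $\sigma_{-R}$ replaced by $\theta_-$ and $\sigma_{R+1}$ by $\theta_+$. Let $b_\pm$ be the Bernoulli laws of means $\theta_\pm$. Define measures on height functions by
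\[
\nu_y(G)=e^{-(a_--a_+)G_y}\prod_{-R<k\le y}b_-(\xi_k)\prod_{y<k\le R}b_+(\xi_k).
\]
One checks that $\nu_{y+1}=\frac{1-\theta_-}{1-\theta_+}\nu_y$, so these measures are all proportional.

We compute the net inflow of mass at $G$, divided by the mass of $G$. Using $\nu_{-R}$, the moves of an interior height $G_k$ contribute $\gamma(\xi_{k+1}-\xi_k)$, and those of $G_R$ contribute $\gamma(\theta_+-\xi_R)$. Using $\nu_R$, those of $G_{-R}$ contribute $\gamma(\xi_{-R+1}-\theta_-)$. The total is $\gamma(\theta_+-\theta_-)$. The rates and the ratios of neighboring masses are bounded, so the semigroup multiplies $\nu_0$ by $e^{\gamma t(\theta_+-\theta_-)}$. Evaluating on $\{G_x=0\}$, whose $\nu_x$-mass is $1$, gives
\[
\E e^{(a_--a_+)G_x(t)}=e^{\gamma t(\theta_+-\theta_-)}\Big(\frac{1-\theta_+}{1-\theta_-}\Big)^x .
\]
This is the right-hand side of the lemma. Let $R\to\infty$, and use (F) and Fatou's lemma.
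\end{proof}

\subsection{Fluctuations of the wedge}
Tail bounds for directions away from the edges of the rarefaction fan can be found in \cite{ACG,LS}. We need (ii) in all directions. Take $s=y=0$ and write $D_t(x)=D(0,0;t,x)$.

\emph{Upper bound.} For $|x|\ge\gamma t$ we have $D_t(x)\le W_0(x)=g_t(x)$. Otherwise apply Lemma \ref{lem:ejs} with $\theta_+=g_t'(x)$ and $a_-=a_++t^{-1/3}$. By (M), $D_t(x)\le G_x(t)$. By \eqref{eq:g}, the integrand is at most $g_t(x)+t^{1/3}$. Hence
\[
\P\big(D_t(x)>g_t(x)+rt^{1/3}\big)\le e^{1-r}.
\]

\emph{Lower bound.} Let $\Delta(t)=\sup_x(g_t(x)-D_t(x))$. Put $\tau=t/2$, $\epsilon=\tau^{-1/3}$ and $\alpha=B\epsilon\sqrt L$, where $B$ is a large constant. If $\alpha>\frac14$, then $t\le CL^{3/2}$, and counting clock rings gives $\Delta(t)\le CL^{3/2}$ w.h.p. It thus suffices to show that, if $\alpha\le\frac14$, then w.h.p.
\begin{equation}\label{eq:rec}
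\Delta(t)\le\Delta(t/2)+CLt^{1/3}.
\end{equation}
Iterating \eqref{eq:rec} then gives (ii).

We may restrict to those $x$ for which $\theta=g_t'(x)\in[\alpha,1-\alpha]$. Indeed, $D_t(x)$ is nondecreasing and $D_t(x)-x$ is nonincreasing. To the right of this range $g_t(x)$ varies by at most $\gamma t\alpha^2$, and so does $g_t(x)-x$ to its left. Finally $t\alpha^2\le CLt^{1/3}$.

Start at time $\tau$ the height function $G$ of Lemma \ref{lem:ejs}, centered at $\lfloor x/2\rfloor$, with $\theta_-=\theta$ and $a_+=a_-+\epsilon$. The integrand in that lemma is at least $g$, so Markov's inequality gives $G_x(t)\ge g_\tau(x/2)-CL\tau^{1/3}$ w.h.p. Hoeffding's inequality gives, w.h.p.,
\[
G_y(\tau)\le\theta d+\epsilon|d|+C\sqrt{L|d|}+C\qquad\text{for all } y=x/2+d\text{ with }|d|\le4\tau .
\]
By (i), there is such a site $y$ with
\begin{equation}\label{eq:exit}
D(\tau,y;t,x)\ge g_\tau(x/2)-\theta d-\epsilon|d|-C\sqrt{L|d|}-CL\tau^{1/3},
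\end{equation}
where $C$ does not depend on $B$.

Suppose that $|d|\ge2\gamma\tau\alpha$. Then $g_\tau(x/2-d)\le g_\tau(x/2)-\theta d-\alpha|d|/2$. Comparing \eqref{eq:exit} with the upper bound already proved, and dividing by $|d|$, we obtain
\[
\tfrac12B\sqrt L\le1+CB^{-1/2}L^{1/4}+CB^{-1}\sqrt L .
\]
This is false for $B$ large. So $|d|\le C\tau^{2/3}\sqrt L$, and all error terms in \eqref{eq:exit} are $O(L\tau^{1/3})$. Moreover
\[
D_\tau(y)\ge g_\tau(x/2)+\theta d-\frac{d^2}{4\gamma\tau}-\Delta(\tau).
\]
Adding this to \eqref{eq:exit} and using \eqref{eq:super} proves \eqref{eq:rec}. \qed

\section{Proof of Theorem \ref{thm:opt}: the lower bounds}\label{sec:opt}

\subsection{Symmetric case}
Take $K=\lfloor N/8\rfloor$ particles with $Y_1(0)=0$. Let the gaps $Y_k-Y_{k-1}$, $2\le k\le K$, be independent and uniform in $\{1,2\}$. The remaining gap is a trap too deep ever to fill. So $(\sigma_k)_{2\le k\le K}$ is a symmetric exclusion process with absorbing ends, $Y_1$ never increases, $Y_K$ never decreases, and $Y_K-Y_1\le2K$. All particles therefore stay in $[-N/4,N/4]$.

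Take $\varphi$ smooth on $\T$ with $\varphi(u)=u$ on $[-\frac13,\frac13]$. Then $\int\varphi\rho^N_1$ is a function of $\eta(0)$ minus the centered variable $X=N^{-2}\sum_kM_k(N^2)$, and
\[
\E X^2=N^{-4}\int_0^{N^2}\sum_k\E(\sigma_k-\sigma_{k+1})^2\,ds .
\]
Let $k\in[K/3,2K/3]$ and $s\le cN^2$. In the stirring construction, with probability at least $\frac12$ neither of the paths traced back from $k$ and $k+1$ meets the boundary. On this event $\sigma_k(s),\sigma_{k+1}(s)$ are independent fair bits. So $\E X^2\ge c/N$, and we can fix a deterministic initial configuration for which this still holds.

By \eqref{eq:BDG}, $\E X^4\le C/N^2$, and H\"older's inequality gives $\E|X|\ge cN^{-1/2}$. Since $X$ is centered, $\E|X-b|\ge\frac12\E|X|$ for every constant $b$. This proves (I).

\subsection{Asymmetric case}
Let $B$ be a large constant, and put
\[
\tau=\lfloor N^{3/4}\rfloor,\qquad\epsilon=B\tau^{-1/3},\qquad n=\Big\lfloor\frac1{24\epsilon}\Big\rfloor,\qquad\theta_r=\tfrac14-3r\epsilon\in[\tfrac18,\tfrac14]\quad(0\le r\le n).
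\]
Then $n\tau\le N/24$ and $n\tau^{1/3}\asymp\sqrt N$. Let $G^0,\dots,G^n$ be independent height functions as in Lemma \ref{lem:ejs}, with $\theta_\mp=\theta_r\pm\epsilon$ for $G^r$. We use the following consequence of Hoeffding's lemma and Doob's inequality. A random walk from $0$, with steps in $[-1,1]$ of mean $-\epsilon$, exceeds $u$ with probability at most $e^{-2\epsilon u}$. Its supremum thus has mean at most $1/(2\epsilon)$.

\smallskip
\noindent\textsc{Step 1: a bias on each piece.} \emph{There is $c_0>0$, independent of $B$, such that for large $B$ and $N$ there are integers $z_r=\gamma\tau(1-2\theta_r)+O(\tau^{2/3})$ with}
\begin{equation}\label{eq:bias}
\E G^r_{z_r}(\tau)\le g_\tau(z_r)-2c_0\tau^{1/3}.
\end{equation}
Write $\theta=\theta_r$, $G=G^r$, $x=\lfloor\gamma\tau(1-2\theta)\rfloor$ and $d=\lfloor c_1\tau^{2/3}\rfloor$. Let $G'$ be a copy of $G$ centered at $d$. Let $S$ be an independent stationary height function of density $\theta$, with $S_0(0)=0$. Initially $S\ge G-R$ and $S\ge S_d(0)+G'-R'$, with $R,R'\ge0$ of mean at most $1/\epsilon$. By (M),
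\[
S_x(\tau)\ge\max\big(G_x(\tau),\,S_d(0)+G'_x(\tau)\big)-R-R'.
\]
The binomial variable $S_d(0)$ is independent of $(G_x(\tau),G'_x(\tau))$. So the mean of the maximum exceeds the average of the two means by at least $c\sqrt d$. By stationarity, $\E S_x(\tau)=\theta x-\gamma\tau\theta(1-\theta)$. Using \eqref{eq:g}, we get
\[
\frac12\sum_{z\in\{x,x-d\}}\big(\E G_z(\tau)-g_\tau(z)\big)\le\frac{(d+1)^2}{4\gamma\tau}-c\sqrt d+\frac2\epsilon .
\]
Taking $c_1$ small and then $B$ large gives \eqref{eq:bias} for one of the two values of $z$.

\smallskip
\noindent\textsc{Step 2: the initial configuration.} Set $k_0=o_0=0$ and
\[
k_{r+1}=k_r+z_r,\qquad o_{r+1}=o_r+g_\tau(z_r)-c_0\tau^{1/3}.
\]
For large $N$, the polygon through the points $(k_r,o_r)$ has slopes in $(-1,0)$. Let $H_k(0)$ equal $k$ for $k\le0$, equal the integer part of the height of the polygon on $[0,k_n]$, and be constant afterwards. All gaps $Y_k-Y_{k-1}$ are then at most $3$ at all times. Moreover
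\begin{equation}\label{eq:cap}
H_k(t)\le H_k(0)\qquad\text{for }k\ge0 .
\end{equation}
Indeed, $H_k(0)-H_k(t)$ is the net current of $\sigma$-particles into $(k,\infty)$, which initially contains none.

\smallskip
\noindent\textsc{Step 3: the particle system keeps pace with the polygon.} We construct $Z_r\ge0$, with $Z_0=0$, such that
\begin{equation}\label{eq:barrier}
H_k(r\tau)\le o_r+Z_r+G^r_{k-k_r}\qquad\text{for all }k .
\end{equation}
This holds for $r=0$. Given \eqref{eq:barrier}, let $\tilde G$ be the result of running $G^r_{\cdot-k_r}$ from time $r\tau$ to $(r+1)\tau$. Put $X_r=\tilde G_{k_{r+1}}-(o_{r+1}-o_r)$.

By attractiveness of ASEP, the increments of $\tilde G$ dominate a product Bernoulli field of density $\theta_r-\epsilon$, independent of $G^{r+1}$. The left density of $G^{r+1}$ is $\theta_r-2\epsilon$. Hence, for $k\le k_{r+1}$,
\[
\tilde G_k-\tilde G_{k_{r+1}}\le G^{r+1}_{k-k_{r+1}}+R_r,\qquad R_r\ge0,\quad\E R_r\le1/(2\epsilon).
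\]
For $k\ge k_{r+1}$, \eqref{eq:cap} gives $H_k\le o_{r+1}$, while $G^{r+1}_{k-k_{r+1}}\ge0$. So \eqref{eq:barrier} holds at step $r+1$ with $Z_{r+1}=(Z_r+X_r+R_r)^+$.

The $X_r$ are independent, and have negative means by \eqref{eq:bias}. Their variances are at most $C(B)L^2\tau^{2/3}$. For this, use Lemma \ref{lem:ejs} for the upper tail. For the lower tail use $G^r\ge W_0$ and Proposition \ref{prop:asep}(ii), counting clock rings on the exceptional event. By Doob's inequality, for large $N$,
\[
\E Z_n\le\sum_r\E R_r+\E\max_{j\le n}\sum_{j\le r<n}X_r\le\frac n{2\epsilon}+C(B)L\sqrt n\,\tau^{1/3}\le\frac{n\tau^{1/3}}B .
\]

\smallskip
\noindent\textsc{Step 4: the entropy solution lags behind.} Let $U$ be given by \eqref{eq:var} with $U_0=\cN(0,\cdot)$. Define $\tau_r$ by $g_{\tau_r}(z_r)=o_{r+1}-o_r$. By \eqref{eq:g},
\[
\tau+c_0\tau^{1/3}\le\tau_r\le\tau+C\tau^{1/3}.
\]
Let $\kappa$ go from $k_r$ to $k_{r+1}$ at constant speed in time $\tau_r$, successively for each $r$. This speed is at least $\gamma/3$. The associated planar path runs along the polygon, which lies in $\Omega_C$.

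At time $t=n\tau$ this path is above height $o_n$, and $k=\lfloor\kappa(t)\rfloor$ satisfies $k_n-k\ge\gamma c_0n\tau^{1/3}/3$. Thus $\cE(t,k,\lfloor o_n\rfloor)\le C$. With $x=2k-\lfloor o_n\rfloor\in[0,N]$, this means $U(t,x)\ge k-C$.

On the other hand, $Y_k(t)-x=\lfloor o_n\rfloor-H_k(t)$. By \eqref{eq:barrier},
\[
\E\big(Y_k(t)-x\big)\ge\frac{k_n-k}8-\E Z_n-1\ge\Big(\frac{\gamma c_0}{24}-\frac1B\Big)n\tau^{1/3}-1\ge c\sqrt N,
\]
once $B$ is fixed large enough. Since the gaps are at most $3$, we have $\cN(t,x)\le k-(Y_k(t)-x)/3$ whenever $Y_k(t)>x$. Therefore
\[
\E\big(U(t,x)-\cN(t,x)\big)^+\ge c\sqrt N .
\]
Finally, outside an event of probability $e^{-cN}$, no empty site reaches $-2N$ before time $N$. In that case $\cN(t,-2N)=U_0(-2N)\ge U(t,-2N)$. By \eqref{eq:ident},
\[
\int_{-2}^{x/N}\big(\rho_{t/N}-\rho^N_{t/N}\big)\ge\frac{U(t,x)-\cN(t,x)}N,
\]
which proves (II). \qed

\end{document}
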